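\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theorema}{Theorem}
\newtheorem{corol}[theorema]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathcal D}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title[Hyperk\"ahler $4n$-manifolds with a small boundary]{Hyperk\"ahler $4n$-manifolds with a tri-Hamiltonian $\R^n$-action and a small metric boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify hyperk\"ahler $4n$-manifolds with an effective tri-Hamiltonian action of an $n$-dimensional abelian group, assuming neither completeness nor finite topological type. We require that the completed orbit space be locally compact, that its boundary have zero Hausdorff measure in codimension $2$, and that the Killing fields stay bounded there. The metric completion is then a toric hyperk\"ahler variety or a Taub-NUT deformation of one, possibly singular and of infinite type. The codimension is optimal, and the bound on the Killing fields cannot be dropped. The result applies to complete orbifolds and to noncollapsed Ricci-flat limit spaces.
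\end{abstract}

\maketitle

A hyperk\"ahler metric in dimension $4n$ with $n$ commuting tri-Hamiltonian Killing fields is described locally by a linear system of equations. For $n=1$ this is the Gibbons-Hawking ansatz, and the general case is due to Lindstr\"om and Ro\v{c}ek \cite{LR} (see also \cite{HKLR,PP}). Local solutions are abundant, but complete ones are rare. Bielawski \cite{B} proved that the complete manifolds of finite topological type are hyperk\"ahler quotients of flat spaces by abelian groups. The topological assumption was removed by Swann \cite{Sw} for $n=1$ and by Dancer and Swann \cite{DS} for all $n$. Their list includes the examples of infinite type found in \cite{AKL,Go}.

These theorems concern smooth complete manifolds, while many natural examples are singular. Quotients at special levels of the moment map \cite{BD,La}, cones, and Gromov-Hausdorff limits all have incomplete regular parts. In symplectic geometry, Delzant's theorem was extended to orbifolds by Lerman and Tolman \cite{LT}. In algebraic geometry, Namikawa \cite{Na} has characterized the toric hyperk\"ahler varieties among conical symplectic varieties with a projective symplectic resolution. We shall prove a metric classification which allows singularities and makes no assumption on their shape. In particular the completion is not supposed to be a manifold, as it is in the removability theorems of \cite{AS}.

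Throughout, $G=\g/2\pi\Lambda\simeq\R^p\times T^{n-p}$, where $\Lambda$ is a discrete subgroup of the $n$-dimensional Euclidean space $\g$, and $E=\operatorname{Hom}(\g,\R^3)=\R^3\otimes\g^*$. A tri-Hamiltonian action of $G$ comes with an invariant moment map $\mu$ with values in $E$. Isomorphisms are equivariant triholomorphic isometries which preserve $\mu$. The Killing field of $u\in\g$ is denoted by $\xi_u$.

\begin{definition}
A \emph{flat} is a subspace $H=\{x\in E;\ x(u)=\lambda\}$ with $u\in\Lambda$ primitive and $\lambda\in\R^3$. We put $r_H(x)=|x(u)-\lambda|$. A \emph{weighted arrangement} $\D$ consists of a positive semidefinite $\Phi_0\in S^2\g$ and an at most countable set of distinct flats $H_k=\{x(u_k)=\lambda_k\}$ with positive integer weights $m_k$, such that
\begin{equation}\label{sum}
\sum_k \frac{m_k|u_k|^2}{|u_k|+|\lambda_k|}<\infty
\end{equation}
and no nonzero $\alpha\in\g^*$ is annihilated by $\Phi_0$ and all the $u_k$. We set
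\begin{equation}\label{model}
\Phi_\D=\Phi_0+\sum_k \frac{m_k\,u_k\otimes u_k}{2r_{H_k}}.
\end{equation}
\end{definition}

The function $\Phi_\D$ determines a hyperk\"ahler manifold $M(\D)$, which is a principal $G$-bundle over the complement of the flats (section \ref{ansatz}). We write $X(\D)$ for its metric completion. If there are finitely many flats, $X(\D)$ is a hyperk\"ahler quotient of a flat $\HH^d\times\HH^m$, $m\le n$, by a closed subgroup of $T^d\times\R^m$. For $\Phi_0=0$ these are the toric hyperk\"ahler varieties, and the term $\Phi_0$ accounts for Taub-NUT deformations and flat factors.

Now let $M^{4n}$ be any connected hyperk\"ahler manifold with an effective tri-Hamiltonian action of $G$. The action is free and proper on an open dense subset $M^\circ$ (section \ref{free}). Let $N=M^\circ/G$ carry the quotient metric, let $\bar N$ be its completion, and put $\partial N=\bar N\setminus N$. Note that $\dim N=3n$. We denote Hausdorff measure by $\Hm^s$.

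\begin{definition}
We call $M$ \emph{almost complete} if
\begin{itemize}
\item[(a)] $\bar N$ is locally compact;
\item[(b)] each $|\xi_u|$ is bounded on bounded subsets of $N$;
\item[(c)] $\Hm^{3n-2}(\partial N)=0$.
\end{itemize}
\end{definition}

Our main result is the following.

\begin{theorema}\label{main}
Let $M^{4n}$ be a connected hyperk\"ahler manifold with an effective tri-Hamiltonian action of $G$. Then $M$ is almost complete if and only if, for some weighted arrangement $\D$, $M^\circ$ is isomorphic to the part of $M(\D)$ lying over an open set $D\subset E$ with $\Hm^{3n-2}(E\setminus D)=0$. The arrangement $\D$ is unique, and the metric completion of $M$ is $X(\D)$.
\end{theorema}

\begin{remarks}
1. Complete manifolds are almost complete (Lemma \ref{strata}), and for them we recover the metrics of \cite{B,Sw,DS}.

2. The theorem is also a regularity statement. The boundary is only assumed to be negligible in codimension $2$, but its nonremovable part turns out to lie in a locally finite union of flats, which have codimension $3$.

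3. The splitting of flat factors $S^1\times\R^3$ in \cite[Theorem 1(iii)]{B} is in general only local. The quotient of $\HH\times\HH$ by a screw motion is an $X(\D)$ with one flat and $\Phi_0$ of rank one, and it is not such a Riemannian product.

4. Condition (a) holds whenever the completion of $M$ is locally compact. We do not know whether it follows from (b) and (c).
\end{remarks}

The other two conditions cannot be omitted, and the exponent in (c) is exact.

\begin{theorema}\label{sharp}
For every $n\ge1$ and $G=T^n$, the description in Theorem \ref{main} fails for
\begin{itemize}
\item[(i)] a manifold satisfying {\rm(a)} and {\rm(b)} for which $\Hm^{3n-2}$ is locally finite on $\partial N$;
\item[(ii)] a manifold satisfying {\rm(a)} and {\rm(c)}. For $n=1$, $\partial N$ can be a single point.
\end{itemize}
\end{theorema}

The first application is to orbifolds.

\begin{corol}\label{orb}
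A complete connected hyperk\"ahler orbifold of dimension $4n$ with an effective tri-Hamiltonian action of $G$ is isomorphic to some $X(\D)$. If its second Betti number is finite, it is a hyperk\"ahler quotient of a flat $\HH^d\times\HH^m$ by an abelian group.
\end{corol}

In the next result no symmetry is required of the approximating manifolds.

\begin{theorema}\label{limit}
Let $X$ be a noncollapsed pointed Gromov-Hausdorff limit of complete Ricci-flat $4n$-manifolds. Suppose that its regular part is hyperk\"ahler and has an effective tri-Hamiltonian action of $T^n$. Then $X$ is isomorphic to some $X(\D)$.
\end{theorema}

\begin{corol}\label{cone}
Let $X$ be the cone over a compact connected $3$-Sasakian orbifold of dimension $4n-1$, or a space as in Theorem \ref{limit} which is a metric cone. If $T^n$ acts effectively by hyperk\"ahler automorphisms fixing the vertex, then $X$ is the hyperk\"ahler quotient of some $\HH^d$, at level zero, by a closed subgroup of $T^d$.
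\end{corol}

As in \cite{B}, the proof of Theorem \ref{main} begins on $3$-dimensional slices of $E$, where the quotient metric has a harmonic conformal factor. At this point \cite{B} invokes the injectivity theorem of Schoen and Yau \cite{SY}, which needs a complete conformal metric of nonnegative scalar curvature. We have no such metric, and we use a mean value argument instead (section \ref{slices}). It shows that any obstruction to inverting the moment map can be reached along a curve of finite length, where (a)--(c) rule it out. In section \ref{inj} we pass from the slices to $E$ by contracting loops one direction at a time. In \cite{B,DS} the flats come from the linearization of the action at its singular orbits. Here there is nothing to linearize, so in section \ref{poles} we recover the flats from the way the poles move as the slice varies.

\section{The Gibbons-Hawking ansatz and the model spaces}\label{ansatz}

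Suppose that the action on $M$ is free and proper. Since $\mu$ is invariant, $TM$ is the orthogonal sum of the tangent spaces of the orbits and their images under $I_1,I_2,I_3$. Hence $\mu$ induces a local diffeomorphism $\bar\mu:N\to E$. A basis $e_i$ of $\g$ gives local coordinates $x_i=x(e_i)=(x_i^1,x_i^2,x_i^3)$ on $N$. Let $\theta=\sum\theta_ie_i$ be the metric connection, and let $\Phi:N\to S^2\g$ be the inverse of the matrix $g(\xi_{e_i},\xi_{e_j})$. With $(a,b,c)$ a cyclic permutation of $(1,2,3)$, we have \cite{HKLR,PP}
\begin{equation}\label{forms}
\begin{aligned}
g&=\sum_{i,j}\bigl(\Phi_{ij}\,dx_i\cdot dx_j+(\Phi^{-1})_{ij}\,\theta_i\theta_j\bigr),\\
\omega_a&=\sum_i\theta_i\wedge dx_i^a+\sum_{i,j}\Phi_{ij}\,dx_i^b\wedge dx_j^c.
\end{aligned}
\end{equation}
Comparing types shows that the $\omega_a$ are closed exactly when
\begin{equation}\label{bog}
\frac{\partial\Phi_{ij}}{\partial x_k^a}\ \text{is symmetric in }i,j,k,\qquad
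d\theta_k=-\sum_{(a,b,c)}\sum_{i,j}\frac{\partial\Phi_{ij}}{\partial x_k^a}\,dx_i^b\wedge dx_j^c .
\end{equation}
Differentiating once more gives
\begin{equation}\label{poly}
\sum_a\frac{\partial^2\Phi_{ij}}{\partial x_k^a\partial x_l^a}=0.
\end{equation}
Conversely, a positive definite $\Phi$ and a connection $\theta$ satisfying \eqref{bog} define a hyperk\"ahler structure by \eqref{forms}.

For $0\ne\alpha\in\g^*$, an \emph{$\alpha$-slice} is an affine subspace $L=\{x+q\otimes\alpha;\ q\in\R^3\}$, which we identify with $\R^3$ by means of $q$. Over $L$ all entries of $\Phi$ are harmonic, the quotient metric is $V|dq|^2$ with $V=\Phi(\alpha,\alpha)$, and
\begin{equation}\label{curv}
d\theta=-*d(\Phi\alpha),\qquad \Phi\alpha=\Phi(\alpha,\cdot)\in\g .
\end{equation}
Recall that the periods of $d\theta$ lie in $2\pi\Lambda$.

We call $K\subset\R^m$ \emph{null} if $\Hm^{m-2}(K)=0$. If $K$ is null and $h:[0,1]^2\to\R^m$ is Lipschitz, then almost every translate of the image of $h$ misses $K$. Indeed, the translates meeting a given set of small diameter $\rho$ have measure $O(\rho^{m-2})$. Consequently, removing a relatively closed null set $K$ from a convex open set $W$ leaves it connected and simply connected, and does not change Riemannian distances. For $m=3$ such a $K$ is totally disconnected and polar, so a positive harmonic function on $W\setminus K$ extends to a positive superharmonic function on $W$ \cite[Chapter 5]{AG}.

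Let $\D$ be a weighted arrangement. As $|u_k|$ is bounded below, \eqref{sum} forces $|\lambda_k|/|u_k|\to\infty$. So the flats are locally finite, and \eqref{model} converges locally uniformly on their complement $E^\circ$. Each term satisfies the symmetry in \eqref{bog}. The contribution of $H_k$ to $d\theta$ is $\frac12m_ku_k\eta_k$, where $\eta_k$ is the pullback of the area form of $S^2$ by $(x(u_k)-\lambda_k)/r_{H_k}$. The periods therefore lie in $2\pi\Lambda$. Since $E^\circ$ is simply connected, there is a principal $G$-bundle with connection having this curvature, unique up to isomorphism. This is $M(\D)$.

\begin{proposition}\label{models}
$M(\D)$ is almost complete, and $\bar\mu$ identifies $\bar N$ with $E$.
\end{proposition}

\begin{proof}
Finitely many terms of \eqref{model} already give $\Phi_\D\ge c(1+|x|)^{-1}$. Hence bounded subsets of $N$ are bounded in $E$. On them the Killing fields are bounded, and the distance $d$ of $N$ is at least a multiple of the Euclidean one. A segment of Euclidean length $\ell$ in $\R^3$ has length $O(\sqrt\ell)$ in the metric $|dq|^2/|q|$. Thus, on a closed ball of $E$,
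\[
d(x,x')\le C|x-x'|+C\sum|(x-x')(u_k)|^{1/2},
\]
the sum being over the flats which meet the ball. So $\bar N=E$ as a topological space, and $\partial N=\bigcup H_k$. Partition $\partial N$ according to the set of flats through a point. Each of the countably many pieces is open in an affine space of dimension at most $3n-3$. On it, the inequality shows that $d$ is locally at most a multiple of the Euclidean distance. This proves (c).
\end{proof}

\begin{proposition}\label{quot}
If $\D$ has finitely many flats, then $X(\D)$ is a hyperk\"ahler quotient of a flat $\HH^d\times\HH^m$, $m=\operatorname{rank}\Phi_0$, by a closed subgroup of $T^d\times\R^m$.
\end{proposition}

\begin{proof}
This is the construction of \cite{BD,B}. List the flats as $H_1,\dots,H_d$, repeated according to their weights, and write $\Phi_0=\sum_{l=1}^mw_l\otimes w_l$. Let $T^d\times\R^m$ act on $\HH^d\times\HH^m$ by rotations and real translations. Its matrix $\Phi$ is diagonal, with entries $1/(2|x_k|)$ and $1$. The $u_k$ and $w_l$ define a surjection $T^d\times\R^m\to G$, with kernel $\Gamma$. The points whose moment value is $(x(u_k)-\lambda_k,\,x(w_l))$ for some $x\in E$ form a level set for $\Gamma$. Let $Q$ be its quotient by $\Gamma$. By \eqref{forms}, the part of $Q$ over $E^\circ$ is $M(\D)$.

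The inclusion extends to a continuous equivariant map $f:X(\D)\to Q$ over $E$. The group $G$ acts properly on $Q$, and the fibre of $Q$ over $x$ is $G/T_x$, where $T_x$ is the torus generated by the $u_k$ with $x\in H_k$. In particular $f$ is onto. Since $|\xi_{u_k}|^2\le2r_{H_k}$, the torus $T_x$ also fixes the points of $X(\D)$ over $x$. Suppose that $f(p_i)\to f(p)$, with $p$ over $x$. By Proposition \ref{models} there are $g_i\in G$ with $g_ip_i\to p$. By properness every subsequence of $(g_i)$ accumulates in $T_x$, so $p_i\to p$. Hence $f$ is a homeomorphism.
\end{proof}

\section{Reduction to free actions}\label{free}

We allow $M$ to be an orbifold in this section. Its local groups are required to preserve the hyperk\"ahler structure. Define $M^\circ$ as the set of points $p$ at which $u\mapsto\xi_u(p)$ is injective.

\begin{lemma}\label{strata}
Let $M^{4n}$ be a connected hyperk\"ahler orbifold with an effective tri-Hamiltonian action of $G$. Then $M^\circ$ is a manifold on which $G$ acts freely and properly. In local charts, $M\setminus M^\circ$ is a finite union of submanifolds of codimension $4$, so $M^\circ$ is connected and has the same completion as $M$. If $M$ is complete, then {\rm(a)--(c)} hold.
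\end{lemma}

\begin{proof}
The local analysis follows \cite[section 4]{B}. Work in a chart at $p$, and let the isotropy algebra $\g_p$ have dimension $j$. The quaternionic span $W$ of the $\xi_u(p)$ has real dimension $4(n-j)$. The algebra $\g_p$ acts trivially on $W$ and faithfully on $W^\perp\simeq\HH^j$, hence as a Cartan subalgebra of $\mathfrak{sp}(j)$. In normal coordinates the fields of $\g_p$ are linear, with values in $W^\perp$. For $u\notin\g_p$, the $W$-component of $\xi_u$ has no zero in a fixed neighbourhood of $p$. So, near $p$, the dimension of the isotropy algebra is the number of vanishing coordinates in $\HH^j$. This describes $M\setminus M^\circ$. It also shows that the points with $j$-dimensional isotropy algebra form a manifold of dimension $4(n-j)$, foliated by orbits of dimension $n-j$.

If $j=0$, then $W$ is the whole tangent space. The local group and the stabilizer of $p$ act trivially on $W$, so both are trivial. The orbits in $M^\circ$ are the components of the fibres of the submersion $\mu$. They are therefore closed and embedded, and a free isometric action with such orbits is proper.

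Let $M$ be complete. The projection extends to an invariant $1$-Lipschitz map $M\to\bar N$. Lifting curves horizontally, we see that each bounded subset of $\bar N$ lies in the image of a compact ball. This gives (a) and (b). Finally, $\partial N$ is covered by the images of countably many transversals to the above foliations, of dimensions $3(n-j)\le3n-3$. This gives (c).
\end{proof}

\section{Slices with a harmonic conformal factor}\label{slices}

In sections \ref{slices}--\ref{poles} we assume that $M$ is almost complete, and $d$ denotes the distance on $\bar N$. This is a complete locally compact length space, so its closed balls are compact. By (b), on bounded sets $\Phi$ has a positive lower bound and $\bar\mu$ is Lipschitz. Hence $\bar\mu$ extends to $\bar N$, and by (c)
\[
A=\bar\mu(\partial N)\quad\text{is a null subset of }E.
\]

Call $\alpha\in\g^*\setminus\{0\}$ \emph{integral} if $\alpha(\Lambda)\subset\Z$. The directions of integral elements are dense. For integral $\alpha$, call an $\alpha$-slice $L$ \emph{good} if $\Hm^1(\partial N\cap\bar\mu^{-1}(L))=0$. Almost every $\alpha$-slice is good. Indeed, cover a bounded part of $\partial N$ by sets of diameters $\rho_i$ with $\sum\rho_i^{3n-2}$ small. The slices meeting the image of the $i$-th set have measure $O(\rho_i^{3n-3})$. So the sum of the $\rho_i$ over the sets met by a slice has small integral, and Fatou's lemma applies.

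\begin{proposition}\label{slice}
Let $L$ be a good $\alpha$-slice and $Y$ a component of $N\cap\bar\mu^{-1}(L)$. Then $\bar\mu$ maps $Y$ bijectively onto the complement of a closed null set $K\subset L$, and
\begin{equation}\label{V}
V(q)=c+\sum_j\frac{n_j}{2|q-q_j|}
\end{equation}
for a constant $c\ge0$, a locally finite set of points $q_j\in K$, and positive integers $n_j$. If $y,y'\in Y$ lie over $q,q'$, then, with a universal constant $C$,
\begin{equation}\label{dist}
d(y,y')\le C|q-q'|\sqrt{V(y)}.
\end{equation}
\end{proposition}

We call the $q_j$ the \emph{poles} and the $n_j$ their \emph{multiplicities}. For the proof, put $Z=\bar\mu^{-1}(L)\subset\bar N$. A \emph{sheet} over a ball $B\subset L$ is a continuous section of $\bar\mu$, with values in $N$, defined on the complement of a relatively closed null subset of $B$. Two sheets which agree at one point agree wherever both are defined, because their common domain is connected.

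For $y\in Y$ let $\delta(y)\in(0,\infty]$ be the supremum of the radii of the balls centred at $\bar\mu(y)$ over which there is a sheet through $y$. Taking unions, we get a sheet $\sigma_y$ over the ball $B_y$ of radius $\delta(y)$. We want to show that $\delta=\infty$.

\begin{lemma}\label{local}
Every $s\in Z$ has a neighbourhood on whose intersection with $Y$ the function $\delta$ is bounded away from zero.
\end{lemma}

\begin{proof}
This is clear for $s\in N$. Let $s\in\partial N$ and $q_0=\bar\mu(s)$. The function $d(s,\cdot)$ maps $Z\cap\partial N$ to a set of measure zero, and $N\cap\bar\mu^{-1}(q_0)$ is countable. So there is an $r>0$ such that the compact set $S=\{z\in Z;\ d(s,z)=r\}$ misses $\bar\mu^{-1}(q_0)$. Choose an open ball $B$ about $q_0$ disjoint from $\bar\mu(S)$, and set
\[
U=\{z\in Z;\ d(s,z)<r,\ \bar\mu(z)\in B\}.
\]
Then $\bar\mu:U\to B$ is proper, so $K'=\bar\mu(U\cap\partial N)$ is closed in $B$. It is null because $L$ is good. Over $B\setminus K'$ the map is a proper local homeomorphism onto a simply connected space, unless its domain is empty. Hence $U\setminus\bar\mu^{-1}(K')$ is a finite union of sheets. For $y\in U\cap Y$, the local inverse of $\bar\mu$ at $y$ agrees with one of these sheets off $K'$, and so extends it through $y$. Therefore $\delta(y)\ge\operatorname{dist}(\bar\mu(y),\partial B)$.
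\end{proof}

\begin{lemma}\label{step}
Put $F=V\delta^2$ and $\kappa=17/(16\log3)<1$. If $\delta(y)<\infty$, there is a $y'\in Y$ with
\[
F(y')\le\kappa F(y),\qquad d(y,y')\le4\sqrt{F(y)}.
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta(y)$ and take $\bar\mu(y)$ as the origin. We first find $z\in\partial B_y$ such that
\begin{equation}\label{contact}
\delta(y')\le|\bar\mu(y')-z|\quad\text{for all $y'$ in the image of }\sigma_y.
\end{equation}
If there is no such $z$, then $\partial B_y$ is covered by finitely many balls $B_{y_i}$ with $y_i$ in the image of $\sigma_y$. Each $\sigma_{y_i}$ agrees with $\sigma_y$. If two of these balls meet, their intersection meets the segment joining the centres, and hence meets $B_y$. So the $\sigma_{y_i}$ agree with each other as well. Together with $\sigma_y$ they give a sheet over a larger ball, a contradiction.

Extend $V\circ\sigma_y$ to a positive superharmonic function $v$ on $B_y$. For almost every $q$ with $|q|=\delta/2$, the segment $[0,q]$ lies in the domain of $\sigma_y$. Let $\ell(q)$ be the length of its lift. By the Cauchy-Schwarz inequality, $\ell(q)^2$ is at most $\delta^2/4$ times the mean of $v$ on the segment. Averaging over the sphere $|q|=\delta/2$, the mean value inequality gives
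\[
\operatorname{mean}\Bigl(v(q)+\frac{\ell(q)^2}{4\delta^2}\Bigr)\le\frac{17}{16}V(y).
\]
On the same sphere,
\[
\operatorname{mean}\frac{\delta^2}{|q-z|^2}=\frac12\int_{-1}^1\frac{dt}{5/4-t}=\log3 .
\]
Hence there is an admissible $q$ with
\[
v(q)+\frac{\ell(q)^2}{4\delta^2}\le\frac{\kappa F(y)}{|q-z|^2}.
\]
Take $y'=\sigma_y(q)$. The first inequality of the lemma follows from \eqref{contact}, and the second from $|q-z|\ge\delta/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slice}]
Suppose that $\delta(y)<\infty$. Iterating Lemma \ref{step}, we get a Cauchy sequence $y_k$ with $F(y_k)\to0$. Since $V$ is bounded below on bounded sets, $\delta(y_k)\to0$. This contradicts Lemma \ref{local} at the limit point.

So there is a sheet over all of $L$ through $y$. Take the maximal one. Its image is open in $Y$. It is also closed, since the local inverse of $\bar\mu$ at a limit point agrees with the sheet somewhere and therefore extends it. This proves the first assertion.

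Now $V$ extends to a positive superharmonic function on $\R^3$. By the Riesz theorem,
\[
V(q)=c+\int\frac{d\nu(q')}{2|q-q'|}
\]
with $c\ge0$ and $\nu$ a Radon measure supported in $K$. Let $K_0$ be a compact, relatively open subset of $K$. There is a smooth closed surface $\Sigma\subset L\setminus K$ bounding a region which meets $K$ exactly in $K_0$. By \eqref{curv},
\[
2\pi\nu(K_0)=\int_\Sigma\alpha(d\theta)\in2\pi\Z.
\]
As $K$ is totally disconnected, each $q\in K$ lies in such a $K_0$ with $\nu(K_0\setminus\{q\})<1$. Every compact open subset of $K_0\setminus\{q\}$ then has measure zero. Thus $\nu$ is a locally finite sum of integer point masses, which is \eqref{V}.

Finally, let $\rho=|q-q'|$ and $B=B(q,\rho)$. For a single pole, the $L^2(B)$-norm of $|\cdot-q_j|^{-1}$ is at most $C\rho^{3/2}|q-q_j|^{-1}$. Summing, we get $\|V\|_{L^2(B)}\le C\rho^{3/2}V(q)$. For almost every $w\in B$ the broken segment $q\,w\,q'$ avoids $K$. In polar coordinates about $q$ and $q'$, the mean length of its lift is at most
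\[
C\int_B\sqrt{V(p)}\,\bigl(|p-q|^{-2}+|p-q'|^{-2}\bigr)\,dp\le C\rho^{1/4}\|V\|_{L^2(B)}^{1/2},
\]
by H\"older's inequality. This gives \eqref{dist}.
\end{proof}

\section{Injectivity of the moment map}\label{inj}

Fix a basis $\alpha_1,\dots,\alpha_n$ of $\g^*$ consisting of integral elements, and let $P_k$ be the projections of $E=\bigoplus_k\R^3\otimes\alpha_k$.

\begin{proposition}\label{injective}
The map $\bar\mu$ identifies $N$ with a connected open set $D\subset E$ of full Lebesgue measure. On $E$, the function $\Phi$ is locally integrable. For every integral $\alpha$ and every $\beta\in\g^*$, the distribution $\Phi(\beta,\beta)$ is superharmonic in the directions $\R^3\otimes\alpha$.
\end{proposition}

\begin{proof}
Suppose that $y\ne y'$ both lie over $x$. Join them by a smooth path and let $c:[0,1]\to E$ be its image. Put
\[
c_k(s)=x+\sum_{l>k}P_l(c(s)-x),\qquad h_k(s,\tau)=(1-\tau)c_{k-1}(s)+\tau c_k(s).
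\]
Then $c_0=c$ and $c_n$ is constant. The homotopy $h_k$ fixes the endpoints and moves each point inside an $\alpha_k$-slice. We translate all these maps by the same small generic vector. The loop $c_0$ still has a lift with distinct endpoints. Moreover, the images of the $h_k$ miss $A$, and by Fubini's theorem the $\alpha_k$-slice through $c_{k-1}(s)$ is good for almost every $s$.

We claim that any lift $\gamma$ of $c_{k-1}$ extends to a lift of $h_k$. Let $O$ be the set of $(s,\tau)$ such that $h_k(s,\cdot)$ lifts on $[0,\tau]$ starting from $\gamma(s)$. It is open in the square, and the lift $\tilde h$ is continuous on it. For almost every $s$, \eqref{dist} bounds $d(\gamma(s),\tilde h(s,\tau))$ by a constant independent of $s$ and $\tau$. By continuity, $\tilde h(O)$ is bounded. Its closure in $\bar N$ is compact, and it misses $\partial N$ because the image of $h_k$ misses $A$. So the lifted paths stay in a compact subset of $N$, and $O$ is the whole square.

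Applying the claim $n$ times, we lift the constant path $c_n$ to a path with distinct endpoints. This is absurd, so $\bar\mu$ is injective.

By Proposition \ref{slice}, almost every $\alpha_k$-slice either misses $D$ or lies in it up to a null set. So the indicator function of $D$ is almost everywhere independent of each $P_kx$, and $D$ has full measure. The function $f=\Phi(\beta,\beta)$ extends superharmonically to every good slice which meets $D$. Applying the mean value inequality in each of the $n$ factors, we see that for almost every $x$ the mean of $f$ over a product of balls centred at $x$ is at most $f(x)$. Hence $f$ is locally integrable, and the last assertion follows from Fubini's theorem.
\end{proof}

\section{Poles and flats}\label{poles}

\begin{proposition}\label{form}
There is a weighted arrangement $\D$ such that $D\subset E^\circ$ and $\Phi=\Phi_\D$ on $D$.
\end{proposition}

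For the next three lemmas we fix an integral $\alpha$ and put $V=\Phi(\alpha,\alpha)$. Choose the basis $e_i$ with $\alpha(e_1)=1$ and $\alpha(e_k)=0$ for $k\ge2$. Write $x=(q,t)$, where $q=x_1$ and $t=(x_2,\dots,x_n)$. The $\alpha$-slices are the sets $t=\text{const}$, and $V=\Phi_{11}$. A flat $H=\{x(u)=\lambda\}$ with $\alpha(u)\ne0$ will be called \emph{transverse}. It is the graph of an affine function $q_H(t)$.

The first lemma is an analogue of the fact that a closed positive current has a generic Lelong number along a subvariety \cite{Siu}.

\begin{lemma}\label{generic}
Let $H$ be a transverse flat. There is an integer $\nu_\alpha(H)\ge0$ such that, for almost every $t$, the multiplicity of $q_H(t)$ as a pole of $V(\cdot,t)$ is $\nu_\alpha(H)$. If $V_\rho(h)$ is the mean of $V(h+q\otimes\alpha)$ over $|q|<\rho$, then $\rho V_\rho\to\frac34\nu_\alpha(H)$ in $L^1_{\rm loc}(H)$ as $\rho\to0$.
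\end{lemma}

\begin{proof}
For $n=1$, $H$ is a point and this follows from \eqref{V}. In general let $\nu(h)$ be the multiplicity at $h\in H$, which is defined almost everywhere. For $|q_0|=r$, the mean of $\rho/|q-q_0|$ over $|q|<\rho$ equals $\rho/r$ if $\rho\le r$, and $(3-r^2/\rho^2)/2$ if $\rho\ge r$. By \eqref{V}, $\rho V_\rho$ therefore decreases to $\frac34\nu$ as $\rho\downarrow0$, and the convergence holds in $L^1_{\rm loc}(H)$.

The annihilator of $u$ has a basis of integral elements $\beta_2,\dots,\beta_n$, and the directions $\R^3\otimes\beta_k$ span $H$. By Proposition \ref{injective}, $V_\rho$ is superharmonic for the sum of the corresponding Laplacians, and hence so is $\nu$. A superharmonic distribution lies in $W^{1,1}_{\rm loc}$. Since $\nu$ takes integer values, it is constant almost everywhere.
\end{proof}

\begin{lemma}\label{centre}
Let $B\subset\R^3$ and $T\subset\R^{3n-3}$ be open balls with $\partial B\times T\subset D$. There are $v\in\Lambda$ and $\lambda\in\R^3$ such that, on every good slice with $t\in T$, the poles in $B$ have total multiplicity $\alpha(v)$. If there is exactly one such pole, it satisfies $x(v)=\lambda$.
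\end{lemma}

\begin{proof}
Let $\partial_{\mathbf n}$ be the outward normal derivative on $\partial B$, and put
\[
v=-\frac1{2\pi}\int_{\partial B}\partial_{\mathbf n}(\Phi\alpha),\qquad
P(t)=-\frac1{2\pi}\int_{\partial B}\bigl(q\,\partial_{\mathbf n}V-V\partial_{\mathbf n}q\bigr)\in\R^3.
\]
By \eqref{curv}, $v=\sum v_ke_k$ lies in $\Lambda$, so it does not depend on $t$. On a good slice, Green's formula gives $v_1=\sum n_j$ and $P(t)=\sum n_jq_j$, with sums over the poles in $B$.

By \eqref{bog}, $\partial V/\partial x_k^a=\partial\Phi_{1k}/\partial q^a$. For fixed $t$, extend $\Phi_{1k}$ from a neighbourhood of $\partial B$ to a smooth function $f$ on $\bar B$. Then $\Delta f$ has compact support in $B$, and for $k\ge2$
\[
\frac{\partial P^b}{\partial x_k^a}=-\frac1{2\pi}\int_Bq^b\,\Delta\frac{\partial f}{\partial q^a}
=\frac{\delta_{ab}}{2\pi}\int_B\Delta f=-\delta_{ab}v_k .
\]
So $P(t)+\sum_{k\ge2}v_kx_k$ is a constant $\lambda$. If $q$ is the only pole in $B$, then $P(t)=v_1q$, and this says that $x(v)=\lambda$.
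\end{proof}

\begin{lemma}\label{allpoles}
The set $\mathcal F$ of transverse flats with $\nu_\alpha(H)>0$ is countable, and its members miss $D$. For almost every $t$,
\begin{equation}\label{Vflat}
V(q,t)=c(t)+\sum_{H\in\mathcal F}\frac{\nu_\alpha(H)}{2|q-q_H(t)|},\qquad c(t)\ge0.
\end{equation}
Moreover $\nu_\alpha(H)\in\alpha(u)\Z$ for $H=\{x(u)=\lambda\}\in\mathcal F$.
\end{lemma}

\begin{proof}
Two distinct transverse flats meet almost every slice in distinct points. So every finite partial sum of the series in \eqref{Vflat} is at most $V$ almost everywhere, and by continuity on all of $D$. This gives the first assertion.

Let $\mathcal G$ be the set of $t$ for which the slice is good and meets $D$, and the points $q_H(t)$, $H\in\mathcal F$, are distinct poles of multiplicity $\nu_\alpha(H)$. It has full measure. Call a pole \emph{stray} if it lies on a slice in $\mathcal G$ and on no flat of $\mathcal F$. Suppose that stray poles exist, and choose one, $(q_0,t_0)$, of least multiplicity $m$. There are balls $B\ni q_0$ and $T\ni t_0$ such that $\partial B\times T\subset D$ and $q_0$ is the only pole in $\bar B\times\{t_0\}$. The flats of $\mathcal F$ miss $\partial B\times T$ and $\bar B\times\{t_0\}$, so they miss $B\times T$. For $t\in\mathcal G\cap T$ the poles in $B$ are therefore stray. Their total multiplicity is $m$ by Lemma \ref{centre}, so there is exactly one of them, and it lies on a fixed transverse flat $H'$. But then $\nu_\alpha(H')=m$ and $H'\in\mathcal F$, a contradiction. This proves \eqref{Vflat}.

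For the last assertion, choose $B$ and $T$ in the same way about a pole $q_H(t_0)$, $t_0\in\mathcal G$. Then $\alpha(v)=\nu_\alpha(H)$, so $q_H(t)$ is the only pole in $B$ for $t\in\mathcal G\cap T$. Thus $x(v)$ is constant on $H$. As $u$ is primitive, $v\in\Z u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{form}]
We first determine how $\nu_\alpha(H)$ depends on $\alpha$. Let $H=\{x(u)=\lambda\}$ be any flat. Fix a continuous, compactly supported $\varphi\ge0$ on $E$ which does not vanish identically on $H$, and put
\[
R_\rho=\frac{4\rho}3\int_{r_H<\rho}\varphi\,\Phi\Big/\int_{r_H<\rho}\varphi\ \in S^2\g.
\]
For integral $\alpha$ with $\alpha(u)\ne0$ we have $r_H(h+q\otimes\alpha)=|\alpha(u)||q|$ when $h\in H$. So Lemma \ref{generic} gives $R_\rho(\alpha,\alpha)\to|\alpha(u)|\nu_\alpha(H)$. These $\alpha\otimes\alpha$ span $S^2\g^*$, so $R_\rho$ converges to a form $R$. By Lemma \ref{allpoles}, the continuous function $R(\alpha,\alpha)$ takes integer values on a dense subset of the hyperplane $\alpha(u)=1$. It is therefore a constant $m(H)\in\Z_{\ge0}$ there, and
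\[
\nu_\alpha(H)=m(H)|\alpha(u)|.
\]

Let $H_k$ be the flats with $m_k=m(H_k)>0$. Formula \eqref{Vflat} now reads
\[
\Phi(\alpha,\alpha)=c+\sum_k\frac{m_k\,\alpha(u_k)^2}{2r_{H_k}},
\]
with $c\ge0$ constant on almost every $\alpha$-slice. Applying this to $\alpha_1,\dots,\alpha_n$, we see that the $H_k$ are countable and miss $D$, and that $\sum m_k|u_k|^2/r_{H_k}$ converges at some point $x$. Since $r_{H_k}(x)\le(1+|x|)(|u_k|+|\lambda_k|)$, condition \eqref{sum} holds.

Hence $\Phi_0=\Phi-\sum m_ku_k\otimes u_k/(2r_{H_k})$ is smooth and positive semidefinite on $D$. For integral $\alpha$, the function $\Phi_0(\alpha,\alpha)$ is constant along $\alpha$-slices. In other words, for each $a$ the cubic form with coefficients $\partial(\Phi_0)_{ij}/\partial x_k^a$ vanishes at all integral $\alpha$, and so identically. These coefficients are totally symmetric by \eqref{bog}, so they vanish. As $D$ is connected, $\Phi_0$ is constant. The nondegeneracy condition on $\D$ holds because $\Phi$ is positive definite.
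\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be almost complete, and take $D$ and $\D$ from Propositions \ref{injective} and \ref{form}. We show that $E^\circ\setminus D\subset A$. Let $x\in E^\circ\setminus D$, and let $W$ be a ball about $x$ on which $\Phi_\D$ is bounded. A segment in $W$ which starts in $D$ and misses $A$ stays in $D$. Otherwise its part before the first exit would have finite length in $N$, and would converge to a point of $\partial N$. Translating segments generically, we get $d(x',x'')\le C|x'-x''|$ on $W\cap D$. So a sequence in $D$ tending to $x$ is Cauchy in $N$, and its limit is a point of $\partial N$ over $x$.

Thus $E\setminus D$ is a closed null set, and $D$ is simply connected. By \eqref{bog}, $M^\circ$ and $M(\D)|_D$ are principal $G$-bundles over $D$ whose connections have the same curvature. They are therefore isomorphic as bundles with connection, and by \eqref{forms} as tri-Hamiltonian hyperk\"ahler manifolds. The complement of $M(\D)|_D$ in $M(\D)$ is null, so the two have the same completion. By Lemma \ref{strata}, the completion of $M$ is $X(\D)$. The arrangement is determined by $\Phi$, hence by $M$.

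The converse follows from Proposition \ref{models}, since removing a closed null set from $E^\circ$ does not change distances.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
It suffices to treat $n=1$ and take products with $(S^1\times\R^3)^{n-1}$.

(i) Let $N$ be the connected double cover of the complement of a line in $\R^3$, with $\Phi=1$, and let $M=N\times S^1$. Then $\partial N$ is a line, (a) and (b) hold, and $\bar\mu$ is not injective.

Branching is not the only obstruction. The function $\Phi(q)=\frac12\int_0^1|q-(\tau,0,0)|^{-1}d\tau$ has flux $2\pi$, so it defines a hyperk\"ahler circle bundle over the complement of a segment. It grows only logarithmically near the segment. Hence (a) and (b) hold, $\partial N$ has Hausdorff dimension $1$, and $\bar\mu$ is injective, but $\Phi$ is not of the form \eqref{model}.

(ii) Take $\Phi=1-1/(2|q|)$ on $\{|q|>1/2\}$, which gives the Taub-NUT metric of negative mass. The spheres $|q|=1/2+\epsilon$ lie at bounded distance and have diameter $O(\sqrt\epsilon)$. So $\partial N$ is one point, and (a) and (c) hold. The image of $\mu$ is not dense.
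\end{proof}

\begin{proof}[Proof of Corollary \ref{orb}]
The first statement follows from Lemma \ref{strata} and Theorem \ref{main}, applied to $M^\circ$. An oriented orbifold is a real homology manifold, and $M\setminus M^\circ$ has codimension at least $4$. So $b_2(M)=b_2(M^\circ)$. The classes $[\eta_k]\in H^2(D,\R)$ are linearly independent, as one sees on small generic spheres linking the flats. Since $D$ is simply connected, the kernel of $H^2(D,\R)\to H^2(M^\circ,\R)$ is spanned by the $n$ curvature classes. Hence there are at most $b_2(M)+n$ flats, and Proposition \ref{quot} applies.
\end{proof}

For Theorem \ref{limit} we use the following facts about a noncollapsed limit $X$ of complete Ricci-flat $4n$-manifolds \cite{CC,CN}. It is a proper length space, and $\Hm^{4n}$ is locally Ahlfors regular and satisfies a Poincar\'e inequality. The regular part is an open smooth manifold whose completion is $X$, and its complement has Hausdorff dimension at most $4n-4$. Every tangent cone is a metric cone and is again such a limit, and the rescalings of $X$ converge smoothly over its regular part.

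\begin{lemma}\label{fix}
Let $X$ be such a limit, with hyperk\"ahler regular part. If a $j$-dimensional torus $T$ acts effectively on $X$ preserving the hyperk\"ahler structure, then $\dim\Fix(T)\le4(n-j)$.
\end{lemma}

\begin{proof}
We use Federer's dimension reduction, as in \cite{CC}. Blow up $X$ at a fixed point. Along a subsequence we obtain a cone $X'$ with hyperk\"ahler regular part, and $T$ converges to a compact abelian Lie group of automorphisms fixing the vertex.

For each prime $p$, the subgroup $(\Z/p)^j\subset T$ embeds in the limit group. Otherwise, for large scales, an element of order $p$ and all its powers would be $C^1$-close to the identity on a regular ball. The centre of mass of an orbit would then be a fixed point with trivial differential, which is impossible. So the limit group contains a $j$-dimensional torus $T'$. Limits of fixed points of $T$ are fixed by $T'$.

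Suppose that $\Hm^s(\Fix T)>0$ for some $s>4(n-j)$. If we blow up at a point of positive upper density for the Hausdorff content $\Hm^s_\infty$, along suitable scales, then $\Hm^s(\Fix T')>0$ by upper semicontinuity of the content. We may thus assume that $X=\R^m\times C$, where $C$ is a cone with vertex $o$ and $T$ fixes $\R^m\times\{o\}$; initially $m=0$. If $m<s$, there is a density point outside $\R^m\times\{o\}$. The half-space spanned by this point and $\R^m\times\{o\}$ is fixed by $T$, so blowing up there replaces $m$ by $m+1$. We may therefore assume $m\ge s$.

Let $P$ be a parallel field tangent to $\R^m$, and let $u,v\in\operatorname{Lie}T$. Then $g(\xi_u,P)=0$ and $\nabla_P\xi_u=0$. Since $\nabla\xi_u$ is skew and commutes with $I_a$, the function $g(\xi_u,I_aP)$ is constant. So is $\omega_a(\xi_u,\xi_v)$. Both are homogeneous of positive degree on the cone, so both vanish. At a generic point the quaternionic span of the $\xi_u$ thus has dimension $4j$ and is orthogonal to $\R^m$. Hence $m\le4(n-j)$, a contradiction.
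\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let $M$ be the regular part and $G=T^n$. Then $\bar N=X/G$, so (a) holds.

The components $x_k^a$ of the moment map are harmonic on $M$, and $g(dx_k^a,dx_l^b)=\delta_{ab}(\Phi^{-1})_{kl}$. By \eqref{poly}, the entries of $\Phi$ are harmonic on $M^\circ$. Hence, for $u\ne0$,
\[
|\xi_u|^{-2}=\min\{\Phi(\beta,\beta);\ \beta(u)=1\}
\]
is a positive superharmonic function on $M^\circ$. The closed set $X\setminus M^\circ$ has dimension at most $4n-4$, and so has zero capacity. On a space with a doubling measure and a Poincar\'e inequality, a positive superharmonic function extends across such a set and satisfies the weak Harnack inequality \cite[Chapters 8 and 12]{BB}. So $|\xi_u|^{-2}$ has a positive lower bound on bounded sets, which is (b).

The set $X\setminus M^\circ$ is a countable union of compact invariant sets $W$, on each of which the identity component of the stabilizer is a fixed $j$-dimensional subtorus $T$. If $j\ge1$, then $\dim W\le4(n-j)$ by Lemma \ref{fix}. If $j=0$, then $W$ is singular and $\dim W\le4n-4$. To prove (c) it is therefore enough to show that
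\begin{equation}\label{drop}
\dim(W/G)\le\dim W-(n-j).
\end{equation}

Let $T'$ be a complement of $T$. It acts on $W$ with finite stabilizers. By compactness there are $\epsilon,c>0$ such that $d(gx,x)\ge c$ whenever $x\in W$ and $g\in T'$ has distance between $\epsilon$ and $2\epsilon$ from the identity. Taking powers, we get $d(gx,x)\ge c'|g|$ for $|g|\le\epsilon$. So the set of $g\in T'$ which move a point of $W$ into a given ball of radius $r$ has Haar measure $O(r^{n-j})$. If $\Hm^s(W/G)>0$, Frostman's lemma \cite[Chapter 8]{Ma} provides a nonzero measure on $W/G$ for which balls of radius $r$ have mass $O(r^s)$. For its invariant lift to $W$ they have mass $O(r^{s+n-j})$. This proves \eqref{drop}, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cone}]
The functions $\frac12\omega_a(\xi_u,r\partial_r)$ give, up to sign, an invariant moment map which is homogeneous of degree $2$. In the first case (a)--(c) follow as in Lemma \ref{strata}, since the vertex adds only one point to $\partial N$. In the second case we use Theorem \ref{limit}. So $X=X(\D)$, and $\Phi_\D(tx)=t^{-1}\Phi_\D(x)$ for $t>0$. The family of flats is locally finite and invariant under dilations. Hence it is finite and all $\lambda_k$ vanish, and then $\Phi_0=0$. Proposition \ref{quot}, with $m=0$, completes the proof.
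\end{proof}

\end{document}
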